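\documentclass{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\PNC{\mathsf{PNC}}
\def\PSC{\mathsf{PSC}}
\def\CH{\mathrm{CH}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Fl{\mathrm{Fl}}
\def\pt{\mathrm{pt}}
\def\sm{\mathrm{sm}}
\def\nd{\mathrm{node}}
\def\Sym{\operatorname{Sym}}

\title{A short computation of the Chow ring\\ of the stack of plane nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cela, Urundolil Kumaran and Yan describing the rational Chow ring of the stack of at worst nodal plane curves of any degree. The relations are the coefficients of the remainder in one division of a quartic polynomial by a cubic. We also recover, by hand, their results on smooth curves and on tautological classes.
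\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $d\geq 1$. A \emph{family of plane curves of degree $d$} over a $\C$-scheme $S$ is a pair $C\subseteq Y$, where:
\begin{enumerate}
\item[(i)] $Y\to S$ is a Brauer--Severi scheme with geometric fibers $\PP^2$;
\item[(ii)] $C$ is a closed subscheme, flat and finitely presented over $S$, whose geometric fibers are curves of degree $d$.
\end{enumerate}
With cartesian diagrams as morphisms, the families with at worst nodal fibers form a stack $\PNC_d$, and those with smooth fibers form an open substack $\PSC_d$. Forgetting $Y$ defines a map
\[
\epsilon_d:\PNC_d\to\mathfrak{M}_g,\qquad g=\tbinom{d-1}{2},
\]
to the stack of prestable curves. All Chow groups below have rational coefficients.

Cela, Urundolil Kumaran and Yan \cite{CUY} determined the Chow rings of both stacks, together with the pullbacks under $\epsilon_d$ of the boundary class and of the first three $\lambda$-classes. Our purpose is to give a simpler proof of these results.

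Stacks of smooth hypersurfaces and complete intersections had been treated earlier by Fulghesu--Vistoli \cite{FV} and Di Lorenzo \cite{DL}, and the cohomology of spaces of nodal cubics and quartics by Berdnikov--Gorinov--Konovalov \cite{BGK}. More recently, Ascher--Lee \cite{AL} and Dolgikh--Gorinov \cite{DG} found the Chow ring of the stack of GIT-stable plane quartics, which are allowed to have cusps.

\subsection{Results and methods}

Let $c_1,c_2,c_3$ be the equivariant Chern classes of the standard representation of $\GL_3$. They define classes on both stacks through the isomorphism of Proposition~\ref{prop:excision}. The main result is the following.

\begin{theorem}[\cite{CUY}]\label{thm:nodal}
\[
\CH^*(\PNC_d)=
\begin{cases}
\Q[c_1,c_2] & d=1,2,\\
\Q[c_1,c_2,c_3]/(c_1^2,c_1c_2,c_1c_3) & d=3,\\
\Q[c_1]/(c_1^4) & d\geq 4.
\end{cases}
\]
\end{theorem}

\begin{theorem}[\cite{CUY}]\label{thm:smooth}
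\[
\CH^*(\PSC_d)=
\begin{cases}
\Q[c_1,c_2] & d=1,\\
\Q[c_2] & d=2,\\
\Q & d\geq 3.
\end{cases}
\]
\end{theorem}

As in \cite{CUY}, we start from the vector space of ternary forms of degree $d$ and excise the forms with a singularity worse than a node. The difficulty is to find all the classes supported on this locus. In \cite{CUY} one marks the singular point. The resulting incidence variety is itself singular. It is a vector bundle over the cone of degenerate Hessians, the cone is resolved by a line bundle over a conic bundle, and the Chow groups of the conic bundle are obtained from an equivariant extension of a theorem of Vial \cite{Vial}. Six generators are then pushed forward.

We mark a line through the point as well. The condition on the form then becomes linear: in coordinates adapted to the flag, the monomials
\[
z^d,\quad xz^{d-1},\quad yz^{d-1},\quad xyz^{d-2},\quad y^2z^{d-2}
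\]
do not occur. So the relations are the pushforwards, from the flag variety, of the multiples of the product of five weights. The first four monomials form a set symmetric in $x$ and $y$, so the product $E$ of their weights comes from $\PP^2$. The fifth weight has degree $2$ on the fibers over $\PP^2$, and can therefore be discarded. It remains to divide $E$ by the cubic relation in $\CH^*_{\GL_3}(\PP^2)$, and the coefficients of the remainder are the relations in a form from which Theorem~\ref{thm:nodal} can be read off. Beyond the basic properties of equivariant Chow groups, the only tool is the projective bundle formula.

The last section, which is not needed for Theorems~\ref{thm:nodal} and~\ref{thm:smooth}, concerns tautological classes. Write $\delta$ for the boundary class of $\mathfrak{M}_g$ and $\lambda_i$ for the Chern classes of the Hodge bundle.

\begin{theorem}[\cite{CUY}]\label{thm:taut}
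Put $N=\binom d3$. For every $d$,
\[
\epsilon_d^*\delta=-d(d-1)^2c_1,\qquad \epsilon_d^*\lambda_1=-Nc_1 .
\]
The classes $\epsilon_d^*\lambda_2$ and $\epsilon_d^*\lambda_3$ vanish for $d\leq 3$, while for $d\geq 4$
\[
\epsilon_d^*\lambda_2=\frac{N^2}{2}c_1^2,\qquad
\epsilon_d^*\lambda_3=-\left(\frac{N^3}{6}+\frac{Nd(d^2-3d+6)}{30(d-3)(d^2-3d+3)}\right)c_1^3 .
\]
\end{theorem}

In \cite{CUY} the formula for $\lambda_3$ is found by computer interpolation and printed in expanded form. Here it follows from a binomial identity.

\section{Acknowledgements}

The three theorems, the passage to $\GL_3$ followed by excision, and the descriptions of the boundary and of the Hodge bundle in \S\ref{sec:taut} are due to \cite{CUY}; no result of that paper is assumed. Reading relations off a remainder is the method of Fulghesu and Vistoli for smooth hypersurfaces \cite[\S4]{FV}, and Lemma~\ref{lem:coefficients} and \S\ref{sec:smooth} follow their argument. Marking the tangent line of a cusp is classical in enumerative geometry, see \cite[Chapter 11]{EH} and \cite{BM}. Covering an invariant cone by a homogeneous vector bundle is Kempf's collapsing \cite{Kempf}, and related pushforwards give the relations for quartics in \cite{AL,DG}. What we add is the observation that these devices reduce the nodal case, in all degrees, to a single division.

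\section{Preliminaries on the two stacks}

Let $V=\C^3$, with coordinates $x,y,z$, and put
\[
G=\GL_3,\qquad W=\Sym^d(V^\vee),\qquad A=\CH^*_G(\pt)=\Q[c_1,c_2,c_3].
\]
Let $U_\sm\subseteq U_\nd\subseteq W\smallsetminus\{0\}$ be the open sets of equations of smooth and of at worst nodal curves. The scalar $t\in G$ acts on $W$ by $t^{-d}$, so the action factors through $H=G/\mu_d$.

\subsection{Quotient presentations}

\begin{lemma}\label{lem:quotient}
We have $\PNC_d\cong[U_\nd/H]$ and $\PSC_d\cong[U_\sm/H]$.
\end{lemma}

\begin{proof}
Let $U$ be either open set. A Brauer--Severi scheme $Y\to S$ is equivalent to the $\PGL_3$-torsor $\mathrm{Isom}_S(\PP^2_S,Y)$, and $\PP(W)$ is the Hilbert scheme of plane curves of degree $d$. An object of our stack is thus a $\PGL_3$-torsor with an equivariant map to $\PP(U)$, so the stack is $[\PP(U)/\PGL_3]$. This equals $[U/H]$, because $U\to\PP(U)$ is a torsor under the kernel $\mathbb{G}_m/\mu_d$ of $H\to\PGL_3$.
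\end{proof}

\subsection{Excision and the flag variety}

The Chow ring of a smooth quotient stack $[X/K]$ is the equivariant Chow ring $\CH^*_K(X)$ of \cite{EG}. We use excision, homotopy invariance, the projective bundle formula, and two other standard facts.
\begin{enumerate}
\item[(a)] Pushforward along a proper surjective equivariant map is surjective. (Every subvariety of the target is the image of a subvariety of the same dimension; apply this to the mixed quotients defining the equivariant groups.)
\item[(b)] If $K$ is connected and reductive, the equivariant Chow ring of its flag variety is the symmetric algebra on the rational characters of a maximal torus, and $\CH^*_K(\pt)$ is the subring of Weyl invariants \cite[\S3.2]{EG}.
\end{enumerate}

Let $B\subseteq G$ be the stabilizer of the flag formed by the point $p=[0:0:1]$ and the line $\{x=0\}$. It preserves the ideals $(x)$ and $(x,y)$. Put $\Fl=G/B$. By (b), $\CH^*_G(\Fl)=\Q[u,v,h]$, where $u,v,h$ are the weights of $x,y,z$ under the diagonal torus. The monomial $x^iy^jz^k$ has weight $iu+jv+kh$. Since $u,v,h$ are the Chern roots of $V^\vee$,
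\begin{equation}\label{eq:roots}
(t+u)(t+v)(t+h)=t^3-c_1t^2+c_2t-c_3 .
\end{equation}
The flag variety is a tower of projective bundles
\[
\Fl=\PP\big(V/\cO(-1)\big)\xrightarrow{\ \rho\ }\PP^2=\PP(V)\xrightarrow{\ \pi\ }\pt .
\]
At the chosen flag, the two line bundles $\cO(1)$ have fibers $\langle x,y\rangle/\langle x\rangle$ and $V^\vee/\langle x,y\rangle$. Hence $v$ is the hyperplane class of $\rho$ and $h$ that of $\pi$, and
\[
\CH^*_G(\PP^2)=A[h]/(P),\qquad P=h^3+c_1h^2+c_2h+c_3 .
\]

\begin{proposition}\label{prop:excision}
Let $M\subseteq W$ be a $B$-stable linear subspace, let $e$ be the product of the weights of $W/M$, and put $U=W\smallsetminus G\cdot M$. Then
\[
\CH^*_H(U)\cong\CH^*_G(U)=A/I,\qquad I=\pi_*\rho_*\big(e\cdot\CH^*_G(\Fl)\big).
\]
\end{proposition}

\begin{proof}
The set $Z=\{(gB,F):F\in gM\}$ is an equivariant subbundle of $\Fl\times W$, and the quotient bundle has top Chern class $e$. The projection $Z\to W$ is proper with image $G\cdot M$. By (a) and excision,
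\[
\CH^*_K(Z)\to\CH^*_K(W)\to\CH^*_K(U)\to 0
\]
is exact for $K=H$ and for $K=G$, and pullback along $G\to H$ maps the first sequence to the second. By homotopy invariance, the two left-hand terms are $\CH^*_K(\Fl)$ and $\CH^*_K(\pt)$. By (b), these are unchanged by the isogeny $G\to H$. Hence so is the third term.

Now take $K=G$. The class on $Z$ pulled back from $\alpha\in\CH^*_G(\Fl)$ pushes forward to $[Z]\alpha=e\alpha$ on $\Fl\times W$, and then to $\pi_*\rho_*(e\alpha)$ on $W$.
\end{proof}

\begin{lemma}\label{lem:coefficients}
Let $f:X'\to X$ be the projectivization of an equivariant vector bundle of rank $r$ on a smooth $G$-variety, with hyperplane class $\zeta$. If $e=\sum_{i<r}e_i\zeta^i$ with $e_i\in\CH^*_G(X)$, then $f_*\big(e\cdot\CH^*_G(X')\big)$ is the ideal $(e_0,\dots,e_{r-1})$.
\end{lemma}

\begin{proof}
It is the ideal generated by the classes $f_*(e\zeta^j)$, $0\leq j<r$. We have $f_*\zeta^k=0$ for $k<r-1$ and $f_*\zeta^{r-1}=1$. So $f_*(e\zeta^j)$ is $e_{r-1-j}$ plus a combination of the $e_i$ with $i>r-1-j$, and the two lists of generators differ by a unitriangular matrix.
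\end{proof}

In particular, for a polynomial $E\in A[h]$, the ideal $\pi_*\big(E\cdot\CH^*_G(\PP^2)\big)$ is generated by the coefficients of the remainder of $E$ on division by $P$.

\section{The Chow ring of $\PSC_d$}\label{sec:smooth}

From now on $m=d-1$. Expand a form $F\in W$ around $p$ as
\[
F=F_0\,z^d+F_1(x,y)\,z^{d-1}+F_2(x,y)\,z^{d-2}+\cdots,\qquad \deg F_i=i .
\]
The point $p$ is a singular point of $\{F=0\}$ exactly when $F_0=F_1=0$. Thus $W\smallsetminus U_\sm=G\cdot M_\sm$, where $M_\sm$ is the degree $d$ part of the $B$-stable ideal $(x,y)^2$. The quotient $W/M_\sm$ has basis $xz^{m},yz^{m},z^{m+1}$. By \eqref{eq:roots}, the product of these three weights is
\begin{equation}\label{eq:D}
D=(mh+u)(mh+v)(mh+h)=m^3h^3-m^2c_1h^2+mc_2h-c_3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Since $D$ comes from $\PP^2$, Lemma~\ref{lem:coefficients} gives $\rho_*\big(D\cdot\CH^*_G(\Fl)\big)=(D)$. By Lemma~\ref{lem:quotient}, Proposition~\ref{prop:excision} and Lemma~\ref{lem:coefficients} for $\pi$, the ring $\CH^*(\PSC_d)$ is the quotient of $A$ by the coefficients of
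\begin{equation}\label{eq:smooth remainder}
D-m^3P=-m^2(m+1)c_1h^2-m(m^2-1)c_2h-(m^3+1)c_3 .
\end{equation}
They generate $(c_3)$ if $m=0$, $(c_1,c_3)$ if $m=1$, and $(c_1,c_2,c_3)$ if $m\geq2$.
\end{proof}

\section{The Chow ring of $\PNC_d$}

Lines are smooth, so $\PNC_1=\PSC_1$ and the case $d=1$ of Theorem~\ref{thm:nodal} has just been proved. In this section $d\geq 2$.

\subsection{The five monomials}

Let $M_\nd$ be the degree $d$ part of the $B$-stable ideal $(x^2)+(x,y)^3$. It consists of the forms with $F_0=F_1=0$ and $F_2\in\C x^2$.

\begin{lemma}\label{lem:bad}
We have $W\smallsetminus U_\nd=G\cdot M_\nd$.
\end{lemma}

\begin{proof}
Both sides contain $0$. For $F\neq0$, the point $p$ is a singularity other than a node exactly when $F_0=F_1=0$ and the binary quadratic form $F_2$ is degenerate. This holds if $F\in M_\nd$. Conversely, any such singularity can be moved to $p$ by $G$. Then $F_2$ is the square of a linear form, possibly zero, and a linear change of $x,y$ puts it in $\C x^2$.
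\end{proof}

\begin{proposition}\label{prop:key}
The ring $\CH^*(\PNC_d)$ is the quotient of $A$ by the coefficients of the remainder of
\[
E=\big((m-2)h-c_1\big)\,D
\]
on division by $P$.
\end{proposition}

\begin{proof}
A basis of $W/M_\nd$ is formed by the three monomials of \S\ref{sec:smooth} together with $xyz^{m-1}$ and $y^2z^{m-1}$. As $u+v+h=-c_1$, the weight of $xyz^{m-1}$ is $(m-2)h-c_1$. The product of the five weights is therefore
\[
e=E\cdot\big((m-1)h+2v\big).
\]
Its coefficients in the basis $1,v$ over $\CH^*_G(\PP^2)$ are $(m-1)hE$ and $2E$. By Lemma~\ref{lem:coefficients}, $\rho_*\big(e\cdot\CH^*_G(\Fl)\big)$ is the principal ideal $(E)$. Now apply Lemmas~\ref{lem:quotient} and~\ref{lem:bad}, Proposition~\ref{prop:excision}, and Lemma~\ref{lem:coefficients} for $\pi$.
\end{proof}

\subsection{Computation of the relations}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
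By \eqref{eq:D},
\begin{align*}
E={}&m^3(m-2)h^4-2m^2(m-1)c_1h^3+\big(m^2c_1^2+m(m-2)c_2\big)h^2\\
&-\big(mc_1c_2+(m-2)c_3\big)h+c_1c_3 .
\end{align*}
Subtracting $\big(m^3(m-2)h-m^2(m^2-2)c_1\big)P$ leaves the remainder $r_2h^2+r_3h+r_4$, where
\begin{align*}
r_2&=m(m^2-1)\big(mc_1^2-(m-2)c_2\big),\\
r_3&=(m+1)\big(m(m^2-m-1)c_1c_2-(m-2)(m^2-m+1)c_3\big),\\
r_4&=(m^2-1)^2c_1c_3 .
\end{align*}
By Proposition~\ref{prop:key}, $\CH^*(\PNC_d)=A/(r_2,r_3,r_4)$.

If $d=2$, then $r_2=r_4=0$ and $r_3=2(c_3-c_1c_2)$, so the quotient is $\Q[c_1,c_2]$.

If $d=3$, then $r_2=12c_1^2$, $r_3=6c_1c_2$ and $r_4=9c_1c_3$.

If $d\geq4$, the relations $r_2=r_3=0$ are equivalent to
\begin{equation}\label{eq:c2c3}
c_2=\frac{d-1}{d-3}\,c_1^2,\qquad c_3=\frac{(d-1)^2(d^2-3d+1)}{(d-3)^2(d^2-3d+3)}\,c_1^3 .
\end{equation}
Thus $A/(r_2,r_3)=\Q[c_1]$, and in this ring $r_4$ is a nonzero multiple of $c_1^4$.
\end{proof}

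\section{Tautological classes in terms of the generators}\label{sec:taut}

We now prove Theorem~\ref{thm:taut}, with $d\geq1$ arbitrary. By Proposition~\ref{prop:excision} we may compute in $\CH^*_G(U_\nd)$. The universal curve $\mathcal{C}\subseteq\PP^2\times U_\nd$ is the zero scheme of the $G$-invariant section $(q,F)\mapsto F(q)$ of $\cO(d)$.

\subsection{The boundary class}

Let $\Sigma\subseteq\PP^2\times W$ be the subbundle of pairs $(q,F)$ such that $F$ vanishes to order at least $2$ at $q$. Its fiber at $p$ is $M_\sm$, so $[\Sigma]=D$. In an affine chart $\Sigma$ is cut out by $F$ and its two partial derivatives, so over $U_\nd$ it is the relative singular scheme of $\mathcal{C}$.

\'Etale locally at a node, $\mathcal{C}$ has an equation $st=f$, with $f$ a function on the base. There $\Sigma=\{s=t=f=0\}$ maps isomorphically onto $\{f=0\}$, which is the pullback of the branch of $\delta$ belonging to that node. Hence $\epsilon_d^*\delta=\pi_*D$. This is the coefficient of $h^2$ in \eqref{eq:smooth remainder}, namely $-d(d-1)^2c_1$.

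\subsection{The classes of the Hodge bundle}

The Euler sequence gives $\omega_{\PP^2}=\cO(-3)\otimes\det V^\vee$. By adjunction, the relative dualizing sheaf of $\mathcal{C}$ is the restriction of $\cO(d-3)\otimes\det V^\vee$. Since $H^0(\PP^2,\cO(-3))=H^1(\PP^2,\cO(-3))=0$, the Hodge bundle is the representation $\Sym^{d-3}(V^\vee)\otimes\det V^\vee$, understood as zero for $d\leq 2$. Its Chern roots are
\[
iu+jv+kh,\qquad i,j,k\geq1,\quad i+j+k=d .
\]
For $d\leq2$ there are none, and for $d=3$ the only one is $-c_1$. This settles $d\leq3$, so assume $d\geq4$. Below, $\sum$ runs over the triples $(i,j,k)$ just described.

For $a,b,c\geq0$ and $n=a+b+c$, the coefficient of $t^d$ in $t^3/(1-t)^{n+3}$ is
\[
\sum\binom{i+a-1}{a}\binom{j+b-1}{b}\binom{k+c-1}{c}=\binom{d+n-1}{n+2}=:N_n .
\]
Here $N_1=N$, $N_2=N(d+1)/4$ and $N_3=N(d+1)(d+2)/20$. It follows that
\begin{gather*}
\textstyle\sum i=N_1,\qquad \sum ij=N_2,\qquad \sum ijk=N_3,\\
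\textstyle\sum i^2=2N_2-N_1,\qquad \sum i^2j=2N_3-N_2,\qquad \sum i^3=6N_3-6N_2+N_1 .
\end{gather*}
Expanding the power sums $p_n=\sum(iu+jv+kh)^n$ and using \eqref{eq:roots}, we get
\begin{align*}
p_1&=-Nc_1,\\
p_2&=\tfrac N2\big((d-1)c_1^2-(d-3)c_2\big),\\
p_3&=-\tfrac N{20}\big((6d^2-12d+2)c_1^3-3(d-3)(4d-1)c_1c_2+3(d-3)(2d-3)c_3\big).
\end{align*}
The relations \eqref{eq:c2c3} turn the last two into
\[
p_2=0,\qquad p_3=-\frac{Nd(d^2-3d+6)}{10(d-3)(d^2-3d+3)}\,c_1^3 .
\]
By Newton's identities, the pullbacks of $\lambda_1,\lambda_2,\lambda_3$ are $p_1$, $p_1^2/2$ and $p_1^3/6+p_3/3$. This proves Theorem~\ref{thm:taut}.\qed

\medskip
To compare with \cite{CUY}, put $\sigma=d^2-3d$. Over a common denominator, the coefficient of $c_1^3$ in $\epsilon_d^*\lambda_3$ is
\[
-\frac{d^2(d-1)(d-2)(5\sigma^4+35\sigma^3+80\sigma^2+96\sigma+216)}{6480(d-3)(d^2-3d+3)},
\]
and the last factor of the numerator expands to the polynomial of degree $8$ printed there.

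\end{document}
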